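# Stellar energy loss rates beyond the standard model: sharp limits for pair annihilation and nonperturbative limits for the sum of channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stellar cooling in the $U(1)_{B-L}$ model with neutrino magnetic and electric dipole moments. For $e^+e^-\to\nu\bar\nu$ we replace the usual five asymptotic regions by one elementary series, whose relative error is proved to be below $2\times10^{-9}$ at every temperature and density. Under a simple condition on the couplings, we prove that the relative correction to the standard rate decreases with temperature and degeneracy, and we find its exact range. We then bound the sum of all leptonic channels from both sides, without expanding in the electromagnetic coupling. In nonrelativistic Coulomb matter these bounds depend on one static quantity, the electron density at the nuclei. For a helium-burning core we estimate that they confine all Coulomb effects on the dipole rate to between $-1\%$ and $+3\%$.

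## I. Introduction

Once its central helium is exhausted, a massive star loses more energy in neutrinos than in light. Neutrinos also delay helium ignition in red giants and cool young white dwarfs. Four leptonic reactions supply most of this emission [1–3]:

$$
\begin{aligned}
e^+e^-&\to\nu\bar\nu &&\text{(pair annihilation)},\\
\gamma e^\pm&\to e^\pm\nu\bar\nu &&\text{(photoproduction)},\\
\gamma^*&\to\nu\bar\nu &&\text{(plasmon decay)},\\
e^\pm Z&\to e^\pm Z\,\nu\bar\nu &&\text{(bremsstrahlung)}.
\end{aligned}\tag{1}
$$

A neutrino dipole moment contributes to all four, and the brightness of red giants limits it to $\mu_\nu<1.2\times10^{-12}\mu_B$ [4]. The $Z'$ boson of the $U(1)_{B-L}$ model also contributes, since it couples to electrons and to neutrinos of both chiralities.

Llamas-Bugarín *et al.* [5] combined the two effects for pair annihilation. They wrote the rate in terms of Fermi integrals, evaluated it in five limiting regions, and reported corrections between 1% and 46%. Related calculations for other interactions followed [6]. Outside the limiting regions one uses numerical integration or fits, accurate to 5% for a magnetic moment [7] and to 20% for millicharged particles [8]. Heger *et al.* [7] found numerically that $\mu_\nu=10^{-10}\mu_B$ adds at most about 30% to the pair rate.

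The other channels are known in perturbation theory. Braaten and Segel [9] treated the decay of undamped plasmons, and Leinson [10] combined it with bremsstrahlung in the random phase approximation. Chu *et al.* [11] expressed the total dipole rate through the exact photon self-energy. They then evaluated it channel by channel at leading order, with a prescription against double counting. We know of no bound on the error of such sums, although stellar ions can be strongly coupled.

Our objective is to obtain three results with proved errors:

- a formula for the pair rate that is uniformly accurate on the whole temperature–density plane, Eqs. (12) and (13);
- the monotonicity and exact range of its relative correction, Eq. (17);
- two-sided nonperturbative bounds on the summed rate, Eq. (21), which take the closed forms (25)–(27) in Coulomb matter.

The last result uses Leontovich's dispersion relations [12], Hopfield's sum rule [13, 14], and the classical method of bounding an integral by moments [15]. Sum rules have previously been used to bound dark matter scattering rates from above [16].

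Section II contains the amplitudes and the derivations. Section III applies them, and Section IV gives our conclusions.

## II. Stellar energy loss rates through neutrino pair emission

### A. Amplitudes

We take three massless Dirac neutrinos that escape freely, and energies far below $M_W$ and $M_{Z'}$. The medium is isotropic and in equilibrium, and its nuclei are static. The electron mass is $m$, and $e^2=4\pi\alpha$. Exchange of $W$, $Z$, $Z'$ and $\gamma$ is described by

$$
\mathcal L=-\sqrt2G_F\sum_{i,\,c=L,R}\bar\nu_{ic}\gamma_\mu\nu_{ic}\left(C_V^{ic}J_V^\mu-C_A^{ic}J_A^\mu\right)-\frac12\sum_{ij}\bar\nu_i\sigma^{\mu\nu}(\mu_{ij}+i\gamma_5d_{ij})\nu_jF_{\mu\nu},\tag{2}
$$

where $J_V^\mu=\bar e\gamma^\mu e$ and $J_A^\mu=\bar e\gamma^\mu\gamma_5e$. The couplings are listed in Appendix A. We define

$$
\begin{gathered}
c_{V,A}=\sum_{i,c}(C_{V,A}^{ic})^2,\qquad \mu_\nu^2=\sum_{ij}\left(|\mu_{ij}|^2+|d_{ij}|^2\right),\\
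\kappa_{V,A}=\frac{c_{V,A}}{c^0_{V,A}}-1,\qquad \kappa_\mu=\frac{\pi\alpha\mu_\nu^2}{2G_F^2m^2c_V^0}.
\end{gathered}\tag{3}
$$

The Standard Model (SM) values are $c_V^0=0.928$ and $c_A^0=3/4$ for $\sin^2\theta_W=0.231$.

Let the neutrino pair carry momentum $q=(\omega,\mathbf k)$, with $s=q^2$. Integration over its phase space gives $(q^\mu q^\nu-sg^{\mu\nu})/12\pi$ for each chiral current. For the dipole vertex it gives $\mu_\nu^2s$ times the same tensor.

The two vertices produce different helicities and do not interfere. The vector–axial cross term also vanishes, because no pseudoscalar can be formed from $q$ and the velocity of the medium. The golden rule therefore gives the loss rate per volume

$$
Q=2\int_{\omega>k}\frac{d^4q}{(2\pi)^4}\,\omega\,(K_VS_V+K_AS_A),\tag{4}
$$

$$
K_V=\frac{2G_F^2c_Vs+e^2\mu_\nu^2}{24\pi},\qquad K_A=\frac{2G_F^2c_As}{24\pi}.\tag{5}
$$

Here $S_X=(q_\mu q_\nu/s-g_{\mu\nu})\int d^4r\,e^{-iqr}\langle J_X^\mu(r)J_X^\nu(0)\rangle$ is nonnegative and independent of the neutrino couplings. This known form of the rate [10, 11] includes every reaction in Eq. (1). It implies

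$$
Q=(1+\kappa_V)Q_V^{SM}+(1+\kappa_A)Q_A^{SM}+Q_\mu ,\tag{6}
$$

where $Q_\mu$ is the term proportional to $\mu_\nu^2$. Hence, at all orders in $\alpha$ for given low-energy couplings,

$$
\min(\kappa_V,\kappa_A)\le\frac{Q-Q_\mu}{Q^{SM}}-1\le\max(\kappa_V,\kappa_A).\tag{7}
$$

### B. Pair annihilation at all temperatures and densities

Put $\lambda=T/m$ and $\eta=\mu_e/T\ge0$, where $\mu_e$ is the electron chemical potential. Let $x$ and $y$ be the electron and positron energies in units of $m$. We write $p_x=\sqrt{x^2-1}$ and $f_\pm(x)=(e^{x/\lambda\pm\eta}+1)^{-1}$.

The Born cross section obeys $2E_1E_2\sigma v_{rel}=K_V(s+2m^2)+K_A(s-4m^2)$, with $s=2m^2(1+xy-p_xp_y\cos\vartheta)$. Averaging over $\vartheta$ gives

$$
Q_{pair}=\frac{G_F^2m^9}{6\pi^5}\Big(c_V\langle V\rangle+c_A\langle A\rangle+2c_V^0\kappa_\mu\langle D\rangle\Big),\tag{8}
$$

where

$$
\begin{gathered}
\langle X\rangle=\int_1^\infty\!\!\int_1^\infty dx\,dy\;p_xp_y\,(x+y)\,X\,f_-(x)f_+(y),\\
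S=xy+1,\quad D=xy+2,\quad V=SD+\tfrac13p_x^2p_y^2,\\
A=V-3S=p_x^2+p_y^2+\tfrac43p_x^2p_y^2 .
\end{gathered}\tag{9}
$$

Define the Fermi integrals $I_j^\pm=\int_1^\infty x^jp_xf_\pm\,dx$ and the products $[ij]=I_i^-I_j^++I_j^-I_i^+$. Then

$$
\begin{aligned}
3\langle V\rangle&=4[32]+8[21]+7[10]-[30],\\
3\langle A\rangle&=4[32]-[21]-2[10]-[30],\\
\langle D\rangle&=[21]+2[10].
\end{aligned}\tag{10}
$$

For SM couplings this is the rate of Dicus [2].

#### 1. One formula for the five regions

The antiderivatives $U_j(x)=\int_1^xx'^jp_{x'}\,dx'$ are elementary. With $p=p_x$,

$$
\begin{aligned}
U_0&=\tfrac12\left[xp-\ln(x+p)\right],& U_1&=\tfrac13p^3,\\
U_2&=\tfrac18\left[xp(2x^2-1)-\ln(x+p)\right],& U_3&=\tfrac15p^5+\tfrac13p^3 .
\end{aligned}
$$

We integrate $I_j^\pm$ by parts and introduce $t$ through $f_\pm(x)=f_\pm(1)/(1+e^t)$, that is,

$$
x_\pm(t)=1+\lambda\ln\left[1+\left(1+e^{-1/\lambda\mp\eta}\right)e^t\right].\tag{11}
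$$

This gives $I_j^\pm=f_\pm(1)\int_{-\infty}^\infty U_j(x_\pm(t))\,e^t(1+e^t)^{-2}dt$. We replace it by the sum

$$
\boxed{\;\tilde I_j^\pm=\tau f_\pm(1)\sum_{l=-\infty}^{\infty}\frac{U_j\big(x_\pm(l\tau)\big)}{4\cosh^2(l\tau/2)}\;}\tag{12}
$$

whose terms fall exponentially. Trapezoidal sums and other accurate methods for Fermi integrals are well known [17]. The purpose of Eq. (11) is to make the relative error bound independent of $\lambda$ and $\eta$.

We use Theorem 5.1 of Ref. [18]. Let a function be analytic for $|{\rm Im}\,t|<a$, tend to zero uniformly at infinity in that strip, and have absolute integral at most $M$ on each horizontal line. Then its trapezoidal sum of step $\tau$ differs from its integral by at most $2M/(e^{2\pi a/\tau}-1)$.

We apply this with $a=2\pi/3$ to the moments of the kinetic energy $K=x-1$. Their antiderivatives are

$$
G_j(K)=K^{j+3/2}\int_0^1u^{j+1/2}\sqrt{2+Ku}\,du,\qquad 0\le j\le3 .
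$$

In the strip, $K(t)$ avoids the negative real axis, so $G_j(K(t))$ is analytic. For $r>0$ and $|b|\le2\pi/3$ we have $|1+re^{ib}|\ge(1+r)/2$. This has two consequences.

- On moving from $t$ to $t+ib$, the modulus of $e^t(1+e^t)^{-2}$ grows by at most a factor 4.
- Since $\ln(1+re^{ib})=\int_0^re^{ib}dr'/(1+r'e^{ib})$, we have $|K(t+ib)|\le2K(t)$. The modulus of $G_j$ therefore grows by at most $2^{j+2}\le32$.

The integrand thus decays uniformly, and we may take $M$ to be 128 times the exact integral. Each kinetic moment has relative error at most $\epsilon=256/(e^{4\pi^2/(3\tau)}-1)$.

By Eq. (9), the functions $(x+y)V$, $(x+y)A$ and $(x+y)D$ are polynomials in $x-1$ and $y-1$. They have nonnegative coefficients and degree at most three in each variable. The sum (12) is linear, so the rate $\tilde Q_{pair}$ computed from it obeys

$$
\left|\frac{\tilde Q_{pair}}{Q_{pair}}-1\right|\le2\epsilon+\epsilon^2<
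\begin{cases}10^{-3},&\tau=1,\\ 2\times10^{-9},&\tau=1/2,\end{cases}\tag{13}
$$

for all $\lambda$, all $\eta$ and all couplings.

#### 2. Relative correction

We now show that $r_X=\langle V\rangle/\langle X\rangle$, for $X=S$ or $D$, increases strictly with both $\lambda$ and $\eta$. Write $\hat X=(x+y)X$ and

$$
L=\partial_x\ln\hat S=\frac1{x+y}+\frac{y}{xy+1}.
$$

For $x,y>1$, direct expansion gives

$$
L-\frac1x=\frac{y(x^2-1)}{x\hat S}>0,\qquad \frac2{x+1}-L=\frac{(x-1)(y-1)^2}{(x+1)\hat S}>0 .
$$

Also $\partial_x\ln\hat D<L$. The two terms of $\hat V$ have logarithmic derivatives

$$
L+\frac y{xy+2}>\frac1x+\frac1{x+2}>\frac2{x+1},\qquad \frac1{x+y}+\frac{2x}{x^2-1}>\frac2{x+1}.
$$

It follows that

$$
\partial_x\ln\hat X<\frac2{x+1}<\partial_x\ln\hat V .\tag{14}
$$

In particular $V/X$ increases with $x$ and, by symmetry, with $y$.

Take any decaying weight $\Psi(x,y)>0$ with $\partial_x\partial_y\ln\Psi\ge0$, and set

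$$
r(x)=\frac{\int p_y\hat V\Psi\,dy}{\int p_y\hat X\Psi\,dy}.
$$

Let $E_V$ and $E_X$ denote averages over $y$ with these two integrands as weights. Then

$$
\frac{r'}{r}=\left(E_V\,\partial_x\ln\hat V-E_X\,\partial_x\ln\hat X\right)+\left(E_V-E_X\right)\partial_x\ln\Psi .
$$

The first term is positive because the middle member of Eq. (14) is independent of $y$. The second is a positive multiple of the covariance, under $E_X$, of $V/X$ and $\partial_x\ln\Psi$. Both are nondecreasing in $y$, so this covariance is nonnegative. Hence $r(x)$ increases strictly.

Now suppose the statistical weight in Eq. (9) has the form $\varphi(x)\Psi(x,y)$, and vary a parameter in $\varphi$. The derivative of $r_X$ is the covariance of $r(x)$ with the derivative of $\ln\varphi(x)$, in the probability measure proportional to $p_xp_y\hat X\varphi\Psi$. It is positive whenever that derivative increases strictly with $x$.

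For the temperature, $\partial_\lambda\ln f_\pm=x(1-f_\pm)/\lambda^2$ increases with $x$. We vary the two Fermi factors in turn, taking the other one as $\Psi$. This gives $\partial_\lambda r_X>0$.

For the degeneracy, we use $f_-(x)f_+(y)=B\,[1-f_-(x)-f_+(y)]$, where $B=(e^{(x+y)/\lambda}-1)^{-1}$. The rest of the integrand is symmetric in $x$ and $y$, so we may replace

$$
f_-(x)f_+(y)\;\to\;B\,[1-f_-(x)-f_+(x)]=B\,\frac{\sinh(x/\lambda)}{\cosh(x/\lambda)+\cosh\eta}.\tag{15}
$$

The choice $\Psi=B$ is allowed, since $\partial_x\partial_y\ln B=B(1+B)/\lambda^2>0$. The remaining factor has $\partial_\eta\ln\varphi=-\sinh\eta/[\cosh(x/\lambda)+\cosh\eta]$, which increases with $x$. Thus $\partial_\eta r_X>0$ for $\eta>0$.

By Eq. (8), the relative correction is

$$
\frac{\delta Q_{pair}}{Q^{SM}_{pair}}=\kappa_A+\frac{c_V^0\,(\kappa_V-\kappa_A+2\kappa_\mu/r_D)}{c_V^0+c_A^0\,(1-3/r_S)} .\tag{16}
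$$

As $\lambda\to0$ at fixed $\eta$, the weight concentrates at $x=y=1$, so $r_S\to3$ and $r_D\to2$. As $\lambda\to\infty$ or $\eta\to\infty$, the weight moves to large $x$. Both ratios then diverge, because $V/X>x$.

We conclude that, for $\kappa_V\ge\kappa_A$, **the relative correction decreases with $\lambda$ at fixed $\eta$ and with $\eta$ at fixed $\lambda$**, and

$$
\boxed{\;\frac{c_V^0\kappa_V+c_A^0\kappa_A}{c_V^0+c_A^0}\le\frac{\delta Q_{pair}}{Q^{SM}_{pair}}\le\kappa_V+\kappa_\mu\;}\tag{17}
$$

Both ends are limiting values, so neither can be improved. The net electron density grows with $\eta$, so the correction falls with density along every isotherm. The condition $\kappa_V\ge\kappa_A$ always holds in the absence of $Z$–$Z'$ mixing.

### C. Sum of all channels

Maxwell's equation and the fluctuation–dissipation theorem express $S_V$ through the exact photon self-energies $\Pi_a$. The index $a$ runs over two transverse polarizations and one longitudinal polarization. With $n_B=(e^{\omega/T}-1)^{-1}$, Eq. (4) gives [10, 11]

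$$
\begin{gathered}
Q_\mu=\frac{\mu_\nu^2}{24\pi}N_2,\qquad Q_V^{SM}=\frac{G_F^2c_V^0}{48\pi^2\alpha}N_3,\\
N_n=\sum_a\int\frac{d^3k}{(2\pi)^3}\int_0^\infty\frac{ds}{\pi}\,s^nn_B(\omega)\,{\rm Im}\frac1{\Pi_a-s}.
\end{gathered}\tag{18}
$$

Without mixing, $\kappa_A=0$, and the entire nonstandard loss is $Q_\mu+\kappa_VQ_V^{SM}$. It is then fixed by $N_2$ and $N_3$.

#### 1. Arbitrary temperature and density

We integrate along the rays $k=v\omega$ with $0\le v<1$. These contain only timelike momenta, and the polarization vectors are constant on each of them.

A retarded correlator vanishes outside the forward light cone. Inside it, the factor $e^{i\omega(t-\mathbf v\cdot\mathbf r)}$ decays for ${\rm Im}\,\omega>0$. The propagator is therefore analytic in that half plane on every ray [12]. In equilibrium its imaginary part is nonnegative for $\omega>0$.

We make the usual assumption that its dispersion relation needs no subtraction. In the Coulomb model below this follows from Eq. (22). With $\gamma^2=1/(1-v^2)$ we then have

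$$
\frac1{R(\omega^2)}=\int_0^\infty\frac{dW(z)}{z-\omega^2},\qquad R(\omega^2)=\gamma^2\,\Pi_a(\omega,v\omega)-\omega^2,\tag{19}
$$

where $W$ is a positive measure depending on $a$ and $v$. Substituting $k=v\omega$ in Eq. (18) yields

$$
N_n=\frac1{2\pi^2}\sum_a\int_0^1dv\,v^2(1-v^2)^{n-1}\int\phi_n\,dW,\qquad \phi_n(z)=z^{n+3/2}n_B(\sqrt z).\tag{20}
$$

Choose any $\Omega>0$, and put $Y=z+\Omega^2$ and $t=1/Y$. Evaluate $R$ and its derivatives with respect to $\omega^2$ at $\omega^2=-\Omega^2$. Differentiating Eq. (19) gives

$$
\int t\,dW=\frac1R,\qquad\int t^2dW=-\frac{R'}{R^2},\qquad\int t^3dW=\frac{R'^2}{R^3}-\frac{R''}{2R^2}.
$$

The positive measure $t\,dW$ is thus centered at $t_*=|R'|/R$, and $\int(t-t_*)^2\,t\,dW=|R''|/(2R^2)$.

We write $\phi_n\,dW=(Y\phi_n)\,t\,dW$ and expand $Y\phi_n$ about $t_*$. The linear term integrates to zero, and $d^2(Y\phi_n)/dt^2=Y^3(Y^2\phi_n)''$, where primes now denote $d/dz$. Taylor's theorem gives

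$$
\boxed{\;\int\phi_n\,dW=\frac{\phi_n(z_*)}{|R'|}+\frac{|R''|}{4R^2}\,\Theta,\qquad z_*=\frac{R}{|R'|}-\Omega^2\;}\tag{21}
$$

Here $\Theta$ lies between the infimum and the supremum of $Y^3(Y^2\phi_n)''$ over $z\ge0$. These two numbers are finite and depend only on $n$, $T$ and $\Omega$.

Equations (20) and (21) bound the sum of all reactions in Eq. (1), including their interference, from both sides. The only input is the self-energy on each ray, with two derivatives, at one imaginary frequency. There the propagator has no resonance, so no prescription against double counting is needed.

The first term of Eq. (21) describes the decay of an undamped plasmon. In the approximation of Ref. [9], $\Pi_a$ depends only on $v$, and the second term vanishes.

#### 2. Nonrelativistic Coulomb matter

Consider nonrelativistic electrons and static nuclei of charges $Z_j$, with all Coulomb interactions kept exactly. The degeneracy, the degree of ionization and the ionic correlations are arbitrary.

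Timelike photons obey $k<\omega$, so spatial dispersion is a relativistic correction, and we use the dielectric function at $k=0$. This model contains plasmon decay, bremsstrahlung on ions, recombination and line emission. It omits positrons, photoproduction and corrections of order $v_e^2$, where $v_e$ is the electron velocity.

The self-energies are $\Pi_T=\Pi$ and $\Pi_L=(1-v^2)\Pi$. The Kubo formula gives

$$
\Pi(\omega^2)=\omega_p^2-\int_0^\infty\frac{d\nu(z)}{z-\omega^2},\qquad\omega_p^2=\frac{e^2n_e}{m},\tag{22}
$$

with $\Pi(0)\ge0$ by stability, and

$$
\frac{d\nu}{dz}=\frac{e^2}{3m^2\mathcal V}\sum_{i,f}(w_i-w_f)(E_f-E_i)\,|\mathbf P_{fi}|^2\,\delta\big(z-(E_f-E_i)^2\big)\ge0 .
$$

Here $w_i$ are the Gibbs weights, $\mathbf P$ is the total electron momentum, and $\mathcal V$ is the volume of a large periodic box.

Integration over $z$ turns the sum into the thermal average of $\sum_l[P_l,[H,P_l]]$. The kinetic energy and the electron–electron interaction commute with $\mathbf P$. Only the nuclear potential $U$ remains, and

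$$
\nabla^2U=e^2\sum_jZ_j\left[\delta(\mathbf r-\mathbf r_j)-1/\mathcal V\right].
$$

Using charge neutrality, we obtain Hopfield's sum rule [13, 14]:

$$
\Delta\equiv\int d\nu=\frac{h\,\omega_p^4}{3},\qquad 1+h=\frac{\sum_jZ_j\,n(\mathbf r_j)}{n_e\sum_jZ_j}.\tag{23}
$$

Thus $h$ is the fractional excess of the electron density at the nuclei, weighted by charge.

In Eq. (19) we now have $R=g\Pi-\omega^2$, with $g=\gamma^2$ for the transverse modes and $g=1$ for the longitudinal mode. For large $\Omega$,

$$
\frac1{R(-\Omega^2)}=\frac1{\Omega^2}-\frac{g\omega_p^2}{\Omega^4}+\frac{g^2\omega_p^4+g\Delta}{\Omega^6}+o(\Omega^{-6}).
$$

Hence $W$ is a probability measure with mean $g\omega_p^2$ and variance $g\Delta$. By Taylor's theorem, $\int\phi_n\,dW-\phi_n(g\omega_p^2)$ equals $g\Delta$ times a value of $\phi_n''/2$.

In Eq. (20) these remainders are integrated with total weight

$$
a_n=\int_0^1v^2(1-v^2)^{n-2}(3-v^2)\,dv,\qquad a_2=\frac45,\quad a_3=\frac{12}{35}.
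$$

In the leading transverse term we substitute $k=\gamma v\omega_p$. With $\xi=\omega_p/T$, the result is

$$
N_n=\frac{\omega_p^{2n}T^3}{\pi^2}\left[F_n(\xi)+\frac{a_n}{6}\,\bar b_n\,h\,\xi^{4-2n}\right].\tag{24}
$$

The number $\bar b_n$ lies between the extrema of $b_n=\phi_n''/(2T^{2n-1})$. The functions $F_n$ give the familiar rates for undamped plasmons [3]:

$$
\begin{gathered}
F_T=\int_0^\infty\frac{u^2\,du}{e^{\sqrt{u^2+\xi^2}}-1},\\
F_2=F_T+\frac{\xi^3}{15(e^\xi-1)},\qquad F_3=F_T+\frac{4\xi^3}{105(e^\xi-1)} .
\end{gathered}
$$

Appendix B gives $-0.54<b_2<1.80$ and $-13.7<b_3<31.9$. Therefore, **to all orders in the Coulomb interaction**,

$$
\boxed{\;F_2(\xi)-0.072\,h\le\frac{24\pi^3\,Q_\mu}{\mu_\nu^2\,\omega_p^4T^3}\le F_2(\xi)+0.24\,h\;}\tag{25}
$$

The vector weak rate, which fixes the $Z'$ contribution, obeys

$$
F_3(\xi)-0.79\,\frac h{\xi^2}\le\frac{\pi^2N_3}{\omega_p^6T^3}\le F_3(\xi)+1.83\,\frac h{\xi^2}.\tag{26}
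$$

For small $\xi$ the lower bounds can be sharpened by working at fixed $k$. The same large-$\Omega$ expansion, applied to $1/(k^2+\Pi-\omega^2)$, gives a probability measure on $s\ge-k^2$ with mean $\omega_p^2$ and variance $\Delta$.

The transverse integrand of Eq. (18) is the product of $\max(s,0)^n$ and $n_B(\sqrt{k^2+s})$. Both factors are nonnegative and convex, so each lies above its tangent at $s=\omega_p^2$. The first tangent can be negative only to the left of that point, and the second only to the right. The product is therefore at least the product of the tangents, whose average is

$$
\omega_p^{2n}\,n_B+n\,\omega_p^{2n-2}\Delta\,\frac{\partial n_B}{\partial k^2},
$$

with $n_B$ evaluated at $\omega^2=k^2+\omega_p^2$. We integrate by parts in $k$ and drop the positive longitudinal term. This gives

$$
\frac{\pi^2N_n}{\omega_p^{2n}T^3}\ge F_T(\xi)-\frac{n\,h\,\xi^2}{6}\int_0^\infty\frac{du}{e^{\sqrt{u^2+\xi^2}}-1}.\tag{27}
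$$

The last integral behaves as $\ln(2/\xi)$ for small $\xi$.

## III. Results

Numerically, $\kappa_\mu=3.05\times10^{-5}\,(\mu_\nu/10^{-12}\mu_B)^2$. For $\mu_\nu=10^{-10}\mu_B$ and no $Z'$, Eq. (17) gives a supremum of 30.5%. This proves and makes precise the numerical observation of Ref. [7].

Table I uses the benchmark $g_1'=0.435$, $M_{Z'}=3$ TeV and $\mu_\nu=2.7\times10^{-12}\mu_B$ of Ref. [5]. Each row satisfies $\kappa_V>\kappa_A$, and each range covers the entire $(\lambda,\eta)$ plane.

**Table I.** Couplings and range of the relative correction, all in units of $10^{-3}$.

| $\theta_{B-L}$ | $\kappa_V$ | $\kappa_A$ | $\delta Q_{pair}/Q_{pair}^{SM}$ |
|---|---|---|---|
| $-1$ | 4.5 | 1.5 | 3.2 to 4.8 |
| $0$ | 2.4 | 0 | 1.4 to 2.7 |
| $+1$ | 0.21 | $-0.06$ | 0.09 to 0.43 |

By Eq. (7), the gauge correction for these parameters stays below 0.5% in the total rate as well. This disagrees with the values of up to 25% quoted in Ref. [5] for regions III–V, where only gauge terms were kept. The amplitude used there omits $W$ exchange, whereas Eqs. (8) and (10) reproduce the SM rate [2].

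Reference [5] also takes $d_\nu=1.21\times10^{-21}e\,$cm, which equals $6.3\times10^{-11}\mu_B$. Including it gives $\kappa_\mu=0.12$, so the pair correction stays below 13% everywhere. The range reported there for regions I–II is 22–46%. Such an electric moment also exceeds the red giant limit, which applies to the combination in Eq. (3).

For the summed rate, consider helium at $T=10^8$ K and $\rho=10^4\ {\rm g\,cm^{-3}}$. This point is typical of a horizontal branch core and lies at the edge of region II of Ref. [5]. Pair annihilation is suppressed there by $e^{-2m/T}<10^{-51}$, so the loss comes from the other channels. We have $\xi=0.236$ and $F_2=2.33$. Equation (25) becomes

$$
1-0.031\,h\le\frac{Q_\mu}{Q_\mu^{\rm plasmon}}\le1+0.103\,h .\tag{28}
$$

To estimate $h$, we average the Sommerfeld factor over a Maxwell distribution and neglect screening:

$$
h\simeq Z\alpha\sqrt{2\pi m/T}+\frac{\pi^2}{3}(Z\alpha)^2\frac mT\simeq0.3 .
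$$

With this estimate, all Coulomb effects together change the dipole rate by between about $-1\%$ and $+3\%$. By Eq. (27), they cannot lower the unmixed $Z'$ contribution by more than about 1%. Within the Coulomb model, the value of $h$ is the only estimated input. Photoproduction and relativistic corrections must be added separately.

## IV. Conclusions

We have determined the pair annihilation loss rate in the $U(1)_{B-L}$ model with dipole moments on the whole temperature–density plane. One series with a uniform error bound replaces the five asymptotic regions. For $\kappa_V\ge\kappa_A$ the relative correction is monotonic, and Eq. (17) is its exact range.

For the sum of all leptonic channels, causality and positivity give the two-sided bound (21). In nonrelativistic Coulomb matter the dipole rate equals the undamped plasmon rate up to an explicit multiple of $h$, however strongly the ions are coupled. This bound is narrow when $h\lesssim1$ and $\omega_p\lesssim T$.

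For relativistic electrons, as at the tip of the red giant branch, Eq. (21) still applies. We have not evaluated its input in that case, and we derive no new observational limit on $\mu_\nu$. Such an evaluation would put a controlled error on the rate behind the strongest present limit.

## Appendix A: Couplings of the $U(1)_{B-L}$ model

The unmixed neutral bosons couple through

$$
\mathcal L_{NC}=-\sum_f\bar f\gamma^\mu\left[g_Z\left(T_3P_L-Q_f\sin^2\theta_W\right)Z^0_\mu+g_1'\,(B-L)_f\,Z'^0_\mu\right]f .
$$

With $\theta=\theta_{B-L}$, they are related to the mass eigenstates by $Z^0=Z\cos\theta-Z'\sin\theta$ and $Z'^0=Z\sin\theta+Z'\cos\theta$. For symmetry breaking by doublets and singlets,

$$
g_Z^2=4\sqrt2G_F\left(M_Z^2\cos^2\theta+M_{Z'}^2\sin^2\theta\right).
$$

The three entries of the inverse mass matrix define

$$
\begin{aligned}
\rho_0&=\frac{g_Z^2}{4\sqrt2G_F}\left(\frac{\cos^2\theta}{M_Z^2}+\frac{\sin^2\theta}{M_{Z'}^2}\right),\\
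\varepsilon&=\frac{g_1'^2}{\sqrt2G_F}\left(\frac{\sin^2\theta}{M_Z^2}+\frac{\cos^2\theta}{M_{Z'}^2}\right),\\
\chi&=\frac{g_Zg_1'\sin\theta\cos\theta}{2\sqrt2G_F}\left(\frac1{M_Z^2}-\frac1{M_{Z'}^2}\right).
\end{aligned}
$$

Put $g_V=-\frac12+2\sin^2\theta_W$ and $g_A=-\frac12$. Integrating out the bosons gives

$$
\begin{aligned}
C_V^{iL}&=\delta_{ie}+(\rho_0-\chi)g_V+\varepsilon-\chi,& C_A^{iL}&=\delta_{ie}+(\rho_0-\chi)g_A,\\
C_V^{iR}&=\varepsilon-\chi g_V,& C_A^{iR}&=-\chi g_A .
\end{aligned}
$$

The term $\delta_{ie}$ is $W$ exchange after a Fierz transformation. For Table I, $\varepsilon\simeq1.275\times10^{-3}$, $\chi\simeq1.174\,\theta$ and $\rho_0-1\simeq1080\,\theta^2$.

## Appendix B: Constants in the bounds

Let $u=\sqrt z/T$ and $\beta=u/(1-e^{-u})$. Differentiating $\phi_n$ twice with respect to $z$ gives

$$
\begin{aligned}
b_2&=\frac{u^3\,[35-13\beta+\beta(2\beta-u)]}{8(e^u-1)},\\
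b_3&=\frac{u^5\,[63-17\beta+\beta(2\beta-u)]}{8(e^u-1)} .
\end{aligned}
$$

These elementary functions contain no parameters and vanish as $u\to0$ and $u\to\infty$. Their stationary values are listed below. The constants in Eqs. (25) and (26) are rounded outward from them.

| | First maximum | Minimum | Second maximum |
|---|---|---|---|
| $b_2$ | $1.795$ at $u\simeq1.7$ | $-0.535$ at $u\simeq5.3$ | $0.04$ at $u\simeq11$ |
| $b_3$ | $31.86$ at $u\simeq3.2$ | $-13.64$ at $u\simeq7.3$ | $1.2$ at $u\simeq13.5$ |
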